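\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\tm}{\widetilde{\mathsf{m}}}
\newcommand{\so}{\mathsf{o}}
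\newcommand{\AP}{\mathsf{AP}}
\newcommand{\DQW}{\widetilde{\mathbf{QW}}}
\newcommand{\QBG}{\mathrm{QBG}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\vpi}{\varpi}
\newcommand{\ve}{\varepsilon}
\newcommand{\lng}{w_{\circ}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hr}{\widehat{r}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\OQG}[1]{[\mathcal{O}_{\mathbf{Q}_{G}(#1)}]}
\newcommand{\OQGL}[2]{[\mathcal{O}_{\mathbf{Q}_{G}(#1)}(#2)]}
\newcommand{\QGr}{\mathbf{Q}_{G}^{\mathrm{rat}}}
\newcommand{\KQGr}{K_{H\times\BC^{\ast}}(\QGr)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ed}{end}
\DeclareMathOperator{\qwt}{qwt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gch}{gch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
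\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Inverse $K$-Chevalley formulas in arbitrary type]
{Inverse $K$-Chevalley formulas for semi-infinite flag manifolds in arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a finite, explicit inverse Chevalley formula in the equivariant $K$-group of the semi-infinite flag manifold, for every simple Lie type, every weight, and every alcove path. We then prove the formula conjectured by Lenart, Naito, Orr, and Sagaki in type $E_8$, and obtain a Borel-type presentation of the equivariant quantum $K$-ring of $G/B$ in all types.
\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

Fix a simply-connected simple algebraic group $G$ over $\BC$, of any type, with a maximal torus $H$ and a Borel subgroup $B\supset H$. We write $W$ for the Weyl group, $\lng$ for its longest element, $P$ for the weight lattice, $Q^\vee$ for the coroot lattice, and $W_\af=W\ltimes Q^\vee$. The equivariant $K$-group $\KQGr$ of the semi-infinite flag manifold, which originates in \cite{KNS}, is a module over $\BZ[q^{\pm1}][P]$. It contains a twisted Schubert class $\OQGL{x}{\mu}$ for each $x\in W_\af$ and $\mu\in P$. An \emph{inverse Chevalley formula} expands $\be^\lambda\cdot\OQG{x}$ in these classes, with coefficients that depend only on $q$.

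For simply-laced $G$, Orr \cite{Orr} proved that a finite expansion exists. Kouno, Naito, Orr, and Sagaki \cite{KNOS} computed it for minuscule $\lambda$, and stated the expectation that finiteness holds for every $G$. Lenart, Naito, Orr, and Sagaki \cite{LNOS} gave a formula for all $\lambda$ in types $A$, $D$, $E_6$, $E_7$, and conjectured it in type $E_8$. Later, Kouno, Naito, and Orr \cite{KNO} treated minuscule weights in type $C$, which implies finiteness in that type. All these explicit formulas start from minuscule weights. As far as we know, the conjecture in type $E_8$ has remained open, and so has finiteness in types $B_n$ ($n\ge3$), $F_4$, and $G_2$.

Our formula covers all types at once. It uses the finite sets $\DQW_{\lambda,u}(\Gamma)$ of decorated quantum walks of \cite{KNOS,LNOS}. These are attached to a starting point $u\in W$ and an alcove path $\Gamma$ from the fundamental alcove $A_\circ$ to $A_\circ+\lambda$; the definitions are recalled in \S\ref{subsec:walks}.

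\begin{thm}[{= Theorem~\ref{thm:main}}]\label{ithm:main}
Let $G$ be of arbitrary type. Let $\lambda\in P$, let $\Gamma$ be any alcove path from $A_\circ$ to $A_\circ+\lambda$, and let $w\in W$. Then, in $\KQGr$,
\begin{equation}\label{eq:imain}
\begin{split}
\be^{-\lambda}\cdot\OQG{w}
=\sum_{u\ge w}\ \sum_{(\bw,\bb)\in\DQW_{\lambda,u}(\Gamma)}\ \sum_{u'\ge\ed(\bw)}
&(-1)^{\ell(u)+\ell(u')}(-1)^{(\bw,\bb)}q^{-\deg'(\bw,\bb)}\\
&\times\OQGL{u't_{\qwt^\vee(\bw,\bb)}}{\lng\wt(\bw)},
\end{split}
\end{equation}
where $u$ and $u'$ range over $W$, and $\ge$ is the Bruhat order.
\end{thm}

The sum is finite, so the expectation of \cite{KNOS} holds for every $G$. The sums over $u$ and $u'$ are only a change of basis: for the classes $\bk_w=\sum_{u\ge w}(-1)^{\ell(u)}\OQG{u}$, the formula is a single sum over decorated quantum walks. Like the formula of \cite{LNOS}, it is not cancellation-free.

In simply-laced types we show that there is an involution that exchanges $\OQG{w}$ with $\bk_w$ and $\be^\lambda$ with $\be^{-\lambda}$. It transforms \eqref{eq:imain} into the formula of \cite{LNOS}, and this proves their conjecture.

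\begin{thm}[{= Theorem~\ref{thm:ADE}}]\label{ithm:ADE}
The inverse Chevalley formula of \cite[Theorem~1.1]{LNOS} holds for every simply-laced $G$, including type $E_8$.
\end{thm}

That formula does not extend to type $C_2$; see Appendix~\ref{sec:example}.

The proof of Theorem~\ref{ithm:main} has two steps. First, we characterize multiplication by equivariant scalars by three formal properties (Proposition~\ref{prop:unique}). Second, we construct operators with these properties by degenerating a module over the untwisted double affine Hecke algebra, or DAHA (Proposition~\ref{prop:exist}). The module is normalized so that each single wall-crossing has a limit. Hence minuscule weights play no role, and independence of $\Gamma$ needs no case analysis.

Several ideas come from earlier work. Degenerating the DAHA is the method of \cite{CO,Orr,KNOS}, and the involution above reflects the Gaussian twist built into the Whittaker function of \cite{CO}. Expansions of monomials in intertwiners along alcove walks appear in \cite{Yip}, their degeneration to the quantum Bruhat graph follows the pattern of \cite{OS}, and products of wall-crossing operators appear in \cite{LP}. The classes $\bk_w$ are suggested by the level-zero van der Kallen modules of \cite{NS}. Propagating a divisor formula by Demazure operators, as we do in Section~\ref{sec:unique}, is the strategy of \cite{NOS}.

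Finally, we apply Kato's isomorphism \cite{Kat2} to the small equivariant quantum $K$-ring $QK_H(G/B)$, taken over the polynomial ring in the Novikov variables $Q_i$. Let $L_i=[\CO_{G/B}(-\vpi_i)]$, and let $\chi_\lambda$ be the irreducible character of highest weight $\lambda$.

\begin{thm}[{= Theorem~\ref{thm:QK}}]\label{ithm:QK}
For $G$ of arbitrary type,
\[
QK_H(G/B)[L_i^{-1}\mid i\in I]\ \cong\
\BZ[P][Q_i,L_i^{\pm1}\mid i\in I]\big/\bigl(\overline{\bH}_{\vpi_i}-\chi_{\vpi_i}\mid i\in I\bigr),
\]
where $\overline{\bH}_{\vpi_i}\in\BZ[Q_j,L_j^{\pm1}\mid j\in I]$ is an explicit sum over decorated quantum walks.
\end{thm}

Borel-type presentations were known in type $A$ \cite{MNS} and in type $C$ \cite{KN}. For general $G$, the relations attached to minuscule fundamental weights were found in \cite{BHIKY}.

\section{Basic notation.}\label{sec:pre}

\subsection{Root systems.}

Let $\Delta=\Delta^+\sqcup\Delta^-$ be the root system of $G$, with simple roots $\alpha_i$, simple reflections $s_i$, and fundamental weights $\vpi_i$, $i\in I$. Let $\rho=\sum_i\vpi_i$. We write $\theta$ for the highest root and $\vartheta$ for the highest short root. For $\gamma\in\Delta^\pm$ we put $\sgn(\gamma)=\pm1$ and $|\gamma|=\pm\gamma$. For $w\in W$, $\gamma\in\Delta$, and $\beta\in\Delta^+$, we have the standard facts
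\begin{gather}
s_\gamma w>w\iff\sgn(w^{-1}\gamma)=\sgn(\gamma),\label{eq:sgn}\\
\ell(ws_\beta)\ge\ell(w)-\ell(s_\beta)\ge\ell(w)-2\pair{\rho}{\beta^\vee}+1.\label{eq:ineq}
\end{gather}
The quantum Bruhat graph $\QBG(W)$ of \cite{BFP} has vertex set $W$. For $\beta\in\Delta^+$, it has a \emph{Bruhat edge} $w\to ws_\beta$ if $\ell(ws_\beta)=\ell(w)+1$, and a \emph{quantum edge} $w\to ws_\beta$ if $\ell(ws_\beta)=\ell(w)-2\pair{\rho}{\beta^\vee}+1$.

\begin{lem}\label{lem:theta}
Let $w\in W$ and $\beta=w^{-1}\theta$. Then $\ell(s_\theta w)-\ell(w)=2\pair{\rho}{\beta^\vee}-\sgn(\beta)$.
\end{lem}

\begin{proof}
Since $\theta$ is long and dominant, $\frac12(\sgn(\eta)-\sgn(s_\theta\eta))$ equals $\pair{\eta}{\theta^\vee}$ for $\eta\in\Delta\setminus\{\pm\theta\}$. For $\eta=\pm\theta$ it equals $\pair{\eta}{\theta^\vee}\mp1$. Now sum over the set $w\Delta^+$, which contains $\sgn(\beta)\theta$.
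\end{proof}

The group $W_\af=\{wt_\xi\mid w\in W,\ \xi\in Q^\vee\}$ acts on $P\oplus\BZ\delta$, fixing $\delta$, with $t_\xi\lambda=\lambda-\pair{\lambda}{\xi}\delta$. We put $I_\af=I\sqcup\{0\}$, $\alpha_0=\delta-\theta$, and $s_0=s_\theta t_{-\theta^\vee}$. Setting $\be^\delta=q$, we get an action of $W_\af$ on the ring
\[
\Lambda:=\BZ[q^{\pm1}][P].
\]
We also put $Q^{\vee,+}=\sum_i\BZ_{\ge0}\alpha_i^\vee$ and $W_\af^{\ge0}=\{wt_\xi\mid w\in W,\ \xi\in Q^{\vee,+}\}$.

\subsection{Alcove paths.}\label{subsec:alcove}

For $\gamma\in\Delta$ and $l\in\BZ$, let $H_{\gamma,l}\subset P\otimes\BR$ be the hyperplane $\pair{\nu}{\gamma^\vee}=l$, and let $\hr_{\gamma,l}$ be the reflection in it. The components of the complement of these hyperplanes are the alcoves. The alcove $A_\circ$ is given by $0<\pair{\nu}{\gamma^\vee}<1$ for all $\gamma\in\Delta^+$. For $\lambda\in P$, let $\AP(\lambda)$ be the set of sequences of adjacent alcoves
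\begin{equation}\label{eq:Gamma}
\Gamma:\ A_\circ=A_0\xrightarrow{\gamma_1}A_1\xrightarrow{\gamma_2}\cdots\xrightarrow{\gamma_m}A_m=A_\circ+\lambda.
\end{equation}
Here the wall between $A_{t-1}$ and $A_t$ is $H_{\gamma_t,l_t}$, and $\gamma_t$ points from $A_{t-1}$ to $A_t$. We put $l_t'=\pair{\lambda}{\gamma_t^\vee}-l_t$. An alcove path is \emph{reduced} if it is a shortest path between its endpoints. It then crosses exactly the hyperplanes separating them, each once.

Let $\hW=W\ltimes P$ act on $P\otimes\BR$, with $\tau_\lambda$ the translation by $\lambda$. We write $\overline g\in W$ for the linear part of $g\in\hW$, and $\Pi\subset\hW$ for the stabilizer of $A_\circ$. We identify $b=(\xi,n)\in Q^\vee\oplus\BZ$ with the affine function $\nu\mapsto\pair{\nu}{\xi}+n$, and put $gb=b\circ g^{-1}$. If $\xi$ is a coroot, we call $b$ an \emph{affine coroot}. We then write $b\succ0$ or $b\prec0$ according to the sign of $\xi$ (regardless of $n$), and let $|b|$ be the one of $\pm b$ that is $\succ0$.

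The walls of $A_\circ$ are the zero sets of $a_i=(\alpha_i^\vee,0)$, $i\in I$, and $a_0=(-\vartheta^\vee,1)$. The corresponding reflections are $\sigma_i=s_i$ and $\sigma_0=\tau_\vartheta s_\vartheta$. The path \eqref{eq:Gamma} determines $j_1,\dots,j_m\in I_\af$ and $\pi\in\Pi$ such that, with $u_t:=\sigma_{j_1}\cdots\sigma_{j_t}$,
\begin{equation}\label{eq:word}
A_t=u_tA_\circ,\qquad \tau_\lambda=u_m\pi,\qquad
u_{t-1}a_{j_t}=-(\gamma_t^\vee,-l_t),\qquad u_t=\hr_{\gamma_t,l_t}u_{t-1}.
\end{equation}

\section{Main results.}\label{sec:main}

\subsection{$K$-groups.}\label{subsec:K}

We use $\KQGr$ with the conventions of \cite{KNS,KNOS,LNOS}, and abbreviate $[x]:=\OQG{x}$. Let $\FH$ be the $\BZ[q^{\pm1}]$-algebra with basis $t_\xi X^\nu$, $\xi\in Q^\vee$, $\nu\in P$, and relations
\[
t_\xi t_\zeta=t_{\xi+\zeta},\qquad X^\nu X^\mu=X^{\nu+\mu},\qquad X^\nu t_\xi=q^{\pair{\nu}{\xi}}t_\xi X^\nu.
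\]
The inverse Chevalley formulas will be derived from the following three known facts, which hold for every $G$.

\begin{enumerate}
\item[(K1)] There is a right action of $\FH$ on $\KQGr$, commuting with $\Lambda$, such that
\[
[x]\,t_\xi X^\nu=\OQGL{xt_\xi}{-\lng\nu}.
\]
The $\BZ[q^{\pm1}]$-span $\BK$ of the twisted Schubert classes is a free $\FH$-module with basis $\{[w]\}_{w\in W}$. See \cite[\S2]{Orr}; our generators of $\FH$ differ from those there by $-\lng$.

\item[(K2)] There are $\FH$-linear idempotent operators $D_i$, $i\in I_\af$, on $\KQGr$. They satisfy the braid relations and
\begin{gather}
D_i\,f-(s_if)\,D_i=\frac{f-s_if}{1-\be^{\alpha_i}}\qquad(f\in\Lambda),\label{eq:Leib}\\
D_i[x]=\begin{cases}[s_ix]&\text{if }x^{-1}\alpha_i\in\Delta^-+\BZ\delta,\\ [x]&\text{otherwise}.\end{cases}\label{eq:D}
\end{gather}
See \cite[\S6]{KNS}, \cite{Kat1}, and \cite[\S2]{Orr}.

\item[(K3)] For $i\in I$, we have $\be^{-\vpi_i}\cdot([e]-[s_i])=[e]X^{-\vpi_i}$. This is the case $x=e$, $\lambda=-\lng\vpi_i$ of \cite[Theorem~1]{NOS}.
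\end{enumerate}

For $w\in W$, let $D_w$ be the product of the $D_i$ along a reduced word for $w$. We define
\begin{equation}\label{eq:k}
\bk_w:=\sum_{u\in W,\ u\ge w}(-1)^{\ell(u)}[u],\qquad\text{so that}\qquad
[w]=\sum_{u\in W,\ u\ge w}(-1)^{\ell(u)}\bk_u
\end{equation}
by Verma's formula for the M\"obius function of the Bruhat order. Thus the $\bk_w$ form a second $\FH$-basis of $\BK$.

\begin{lem}\label{lem:Dk}
Let $i\in I$ and $w\in W$. Then $D_i\bk_w=0$ if $s_iw>w$, and $D_i\bk_w=\bk_w-\bk_{s_iw}$ if $s_iw<w$.
\end{lem}

\begin{proof}
We use the lifting property of the Bruhat order. If $s_iw>w$, the set $\{u\ge w\}$ is stable under $u\mapsto s_iu$. Since $D_i[u]=D_i[s_iu]$, the terms of $D_i\bk_w$ cancel in pairs. If $s_iw<w$, every $u$ with $u\ge s_iw$ and $u\not\ge w$ satisfies $s_iu>u$. Hence $D_i$ fixes $\bk_w-\bk_{s_iw}$, and it kills $\bk_{s_iw}$ by the first case.
\end{proof}

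\subsection{Decorated quantum walks.}\label{subsec:walks}

The following definitions are those of \cite[\S3.3]{LNOS}; they make sense in every type. Let $\Gamma\in\AP(\lambda)$ be as in \eqref{eq:Gamma}, and let $w\in W$. A \emph{quantum walk} is a sequence $\bw=(w_0,\dots,w_m)$ in $W$ with $w_0=w$ such that, for each $t$, either $w_t=w_{t-1}$, or $w_t=s_{\gamma_t}w_{t-1}$ and $w_{t-1}\to w_t$ is an edge of $\QBG(W)$. Put $\beta_t:=w_{t-1}^{-1}\gamma_t$ and
\begin{gather*}
T(\bw):=\{t\mid w_t\ne w_{t-1}\},\qquad T^-(\bw):=\{t\mid w_t<w_{t-1}\},\\
S(\bw):=\{t\mid w_t=w_{t-1}\text{ and $-\beta_t$ is a simple root}\}.
\end{gather*}
The set $\DQW_{\lambda,w}(\Gamma)$ consists of the pairs $(\bw,\bb)$ of a quantum walk and a function $\bb:S(\bw)\to\{0,1\}$. For such a pair, let $U:=T^-(\bw)\sqcup\bb^{-1}(1)$, and set
\[
\ed(\bw):=w_m,\qquad
(-1)^{(\bw,\bb)}:=(-1)^{\#\bb^{-1}(1)}\prod_{t\in T(\bw)}(-\sgn(\beta_t)),\qquad
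\qwt_t^\vee(\bw,\bb):=\sum_{p\in U,\ p\le t}|\beta_p|^\vee,
\]
with $\qwt^\vee:=\qwt_m^\vee$. Define $g_t\in\hW$ by $g_0=w$, by $g_t=\hr_{\gamma_t,l_t}g_{t-1}$ if $t\in T(\bw)$, and by $g_t=g_{t-1}$ otherwise. Thus $\overline{g_t}=w_t$, and $g_t^{-1}$ is the element $\hr_t(\bw)$ of \cite{LNOS}. Set
\begin{gather*}
\wt(\bw):=g_m^{-1}\lambda,\qquad \wt_t(\bw):=g_t^{-1}\lambda-g_{t-1}^{-1}\lambda,\\
\deg'(\bw,\bb):=\sum_{t=1}^m\pair{\wt_t(\bw)}{\qwt_t^\vee(\bw,\bb)}
-\sum_{t\in T^-(\bw)}\sgn(\gamma_t)l_t'-\sum_{t\in S(\bw)}\bb(t)l_t'.
\end{gather*}
By the definition of $\QBG(W)$,
\begin{equation}\label{eq:length}
\ell(\ed(\bw))+2\pair{\rho}{\qwt^\vee(\bw,\bb)}=\ell(w)+\#T(\bw)+2\,\#\bb^{-1}(1).
\end{equation}

\subsection{Inverse $K$-Chevalley formulas.}

\begin{thm}\label{thm:main}
Let $G$ be of arbitrary type. For $\lambda\in P$, $\Gamma\in\AP(\lambda)$, and $w\in W$, we have
\begin{equation}\label{eq:main}
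\be^{-\lambda}\cdot\bk_w=\sum_{(\bw,\bb)\in\DQW_{\lambda,w}(\Gamma)}
(-1)^{(\bw,\bb)}q^{-\deg'(\bw,\bb)}\,\bk_{\ed(\bw)}\,t_{\qwt^\vee(\bw,\bb)}X^{-\wt(\bw)}.
\end{equation}
Equivalently, by \eqref{eq:k} and {\rm(K1)}, formula \eqref{eq:imain} holds.
\end{thm}

Right multiplication by $t_\xi X^\nu$ extends the formula to all twisted Schubert classes. Let $\FH^+\subset\FH$ be spanned by the $t_\xi X^\nu$ with $\xi\in Q^{\vee,+}$, and let $\BK^+=\bigoplus_{w\in W}[w]\FH^+$. The following is immediate.

\begin{cor}\label{cor:finite}
For every $G$, both $\BK$ and $\BK^+$ are $\Lambda$-submodules of $\KQGr$.
\end{cor}

If $G$ is simply-laced, we identify coroots with roots. We then write $\qwt(\bw,\bb)$ for $\qwt^\vee(\bw,\bb)$ regarded as a weight, and put $\deg:=\frac12\pair{\qwt}{\qwt^\vee}+\deg'$.

\begin{thm}[to be proved in Section~\ref{sec:ADE}]\label{thm:ADE}
Let $G$ be simply-laced, possibly of type $E_8$. For $\lambda\in P$, $\Gamma\in\AP(\lambda)$, and $w\in W$, we have
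\begin{equation}\label{eq:ADE}
\be^{\lambda}\cdot[w]=\sum_{(\bw,\bb)\in\DQW_{\lambda,w}(\Gamma)}
(-1)^{(\bw,\bb)}q^{\deg(\bw,\bb)}\,[\ed(\bw)]\,t_{\qwt^\vee(\bw,\bb)}X^{\wt(\bw)+\qwt(\bw,\bb)}.
\end{equation}
\end{thm}

Outside type $E_8$ this is \cite[Theorem~1.1]{LNOS}. Our proof does not use that result.

\subsection{Presentation of the quantum $K$-ring.}\label{subsec:QK}

Let $QK_H(G/B)=K_H(G/B)\otimes\BZ[Q_i\mid i\in I]$; this is closed under the quantum product \cite{ACT,Kat2}. Let $K'\subset\KQGr$ be the $\Lambda$-span of the $[x]$, $x\in W_\af^{\ge0}$. By \cite[Introduction and Theorem~1]{NOS}, $K'$ is free on these classes and is stable under each $X^{-\vpi_i}$. We use Kato's theorem \cite{Kat2} in the conventions of \cite{MNS,BHIKY}. It says that the additive isomorphism
\begin{equation}\label{eq:Kato}
K'/(q-1)K'\to QK_H(G/B),\qquad \be^{-\mu}[wt_\xi]\mapsto\be^{\mu}Q^\xi[\CO^w],
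\end{equation}
carries $X^{-\vpi_i}$ to quantum multiplication by $L_i=[\CO_{G/B}(-\vpi_i)]$. Here $[\CO^w]$ is the opposite Schubert class, and $Q^\xi=\prod_iQ_i^{\pair{\vpi_i}{\xi}}$.

For dominant $\lambda$ and $\Gamma\in\AP(\lambda)$, define
\[
\bH_\lambda:=\sum_{u\in W}(-1)^{\ell(\lng)-\ell(u)}
\sum_{\substack{(\bw,\bb)\in\DQW_{\lambda,u}(\Gamma)\\ \ed(\bw)=\lng}}
(-1)^{(\bw,\bb)}q^{-\deg'(\bw,\bb)}\,t_{\qwt^\vee(\bw,\bb)}X^{-\wt(\bw)}\ \in\FH^+.
\]
Let $\overline{\bH}_\lambda$ be its image under $q\mapsto1$, $t_\xi\mapsto Q^\xi$, $X^{-\vpi_i}\mapsto L_i$, with the $L_i$ regarded as variables.

\begin{thm}[to be proved in Section~\ref{sec:QK}]\label{thm:QK}
Let $G$ be of arbitrary type.
\begin{enumerate}
\item For dominant $\lambda$, we have $\chi_{-\lng\lambda}\cdot[e]=[e]\,\bH_\lambda$.
\item The natural homomorphism $\BZ[P][Q_i,L_i^{\pm1}\mid i\in I]\to QK_H(G/B)[L_i^{-1}\mid i\in I]$ is surjective. Its kernel is generated by the elements $\overline{\bH}_{\vpi_i}-\chi_{\vpi_i}$, $i\in I$.
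\end{enumerate}
\end{thm}

The $L_i$ become units once scalars are extended to power series in the $Q_i$. So the same relations present the completed quantum $K$-ring, without localization. For $SL_2$ the relation is $L_1+(1-Q_1)L_1^{-1}=\be^{\vpi_1}+\be^{-\vpi_1}$.

\subsection{Outline of the proof of Theorem~\ref{thm:main}.}

For $d\in\BZ$, let $\BK_{>d}$ be the $\BZ[q^{\pm1}]$-span of the $[ut_\xi]X^\nu$ with $\ell(u)+2\pair{\rho}{\xi}>d$.

\begin{dfn}\label{dfn:adm}
Let $\lambda\mapsto F_\lambda$ be an action of $P$ on $\BK$ by $\FH$-linear automorphisms. Extend $\be^\lambda\mapsto F_\lambda$ to a $\BZ[q^{\pm1}]$-linear map $f\mapsto F(f)$ on $\Lambda$. We call $F$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(F1)] $D_iF(f)-F(s_if)D_i=F\bigl((f-s_if)/(1-\be^{\alpha_i})\bigr)$ for $i\in I_\af$ and $f\in\Lambda$.
\item[(F2)] $F_{-\vpi_i}([e]-[s_i])=[e]X^{-\vpi_i}$ for $i\in I$.
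\item[(F3)] $F_\lambda[w]\in[w]X^{w^{-1}\lambda}+\BK_{>\ell(w)}$ for $\lambda\in P$ and $w\in W$.
\end{enumerate}
\end{dfn}

Theorem~\ref{thm:main} follows from the next two propositions.

\begin{prop}[to be proved in Section~\ref{sec:unique}]\label{prop:unique}
If $F$ is admissible, then $F_\lambda k=\be^\lambda\cdot k$ in $\KQGr$ for all $\lambda\in P$ and $k\in\BK$.
\end{prop}

\begin{prop}[to be proved in Section~\ref{sec:exist}]\label{prop:exist}
There is an admissible action $F$ such that $F_{-\lambda}\bk_w$ equals the right-hand side of \eqref{eq:main} for all $\lambda\in P$, $\Gamma\in\AP(\lambda)$, and $w\in W$.
\end{prop}

\section{Proof of Proposition~\ref{prop:unique}.}\label{sec:unique}

We first show that $F$ obeys the same ordinary Chevalley formula as scalar multiplication.

\begin{lem}\label{lem:Chev}
For $i\in I$ and $x\in W_\af$, there are $c^i_{x,y}\in\Lambda$, $y\in W_\af$, almost all zero, such that
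\[
[x]X^{-\vpi_i}=\sum_yF(c^i_{x,y})[y]=\sum_yc^i_{x,y}\cdot[y].
\]
\end{lem}

\begin{proof}
Multiplying on the right by a translation, we may assume that $x=wt_\xi$ with $\xi$ regular and anti-dominant. If a positive affine root $\alpha+n\delta$ is made negative by $x$, then $\pair{\alpha}{\xi}\ge n\ge0$, so $\alpha\in\Delta^-$. Hence, for a reduced expression $x=s_{i_1}\cdots s_{i_r}$, formula \eqref{eq:D} gives $D_{i_1}\cdots D_{i_r}[e]=[x]$.

Apply $D_{i_1}\cdots D_{i_r}$ to (F2). Use (F1) to move all the $D_j$ to the right of the operators $F(f)$, and evaluate them on $[e]-[s_i]$ by \eqref{eq:D}. This gives the first equality. The same computation, with (K3) and \eqref{eq:Leib} in place of (F2) and (F1), gives the second equality with the same coefficients.
\end{proof}

Let $N$ be the free $\Lambda$-module on symbols $n_x$, $x\in W_\af$. Define $\BZ[q^{\pm1}]$-linear maps
\[
\varphi:N\to\BK,\quad fn_x\mapsto F(f)[x],\qquad\qquad
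\psi:N\to\KQGr,\quad fn_x\mapsto f\cdot[x].
\]
It suffices to prove $\varphi=\psi$, since $F_\lambda$ and $\be^\lambda$ are both $\FH$-linear.

The map $\varphi$ is injective. Indeed, by (F3),
\[
\varphi(\be^\lambda n_{wt_\xi})\in q^{\pair{w^{-1}\lambda}{\xi}}[wt_\xi]X^{w^{-1}\lambda}+\BK_{>d},\qquad d=\ell(w)+2\pair{\rho}{\xi}.
\]
Up to powers of $q$, the leading terms for distinct pairs $(\lambda,wt_\xi)$ are distinct elements of a $\BZ[q^{\pm1}]$-basis of $\BK$. So, for a nonzero element of $N$, the leading terms with minimal $d$ cannot cancel.

Define $\Lambda$-linear maps $C_i:N\to N$ by $C_in_x=\sum_yc^i_{x,y}n_y$. For a dominant weight $\mu$, put $C_\mu=\prod_iC_i^{\pair{\mu}{\alpha_i^\vee}}$, with the factors in a fixed order. By Lemma~\ref{lem:Chev},
\[
\varphi(C_\mu n)=\varphi(n)X^{-\mu},\qquad\psi(C_\mu n)=\psi(n)X^{-\mu}\qquad(n\in N).
\]
Given $n\in N$, choose $\mu$ so dominant that $\varphi(n)X^{-\mu}=\sum_{x,\nu}d_{x,\nu}[x]X^{-\nu}$, with $d_{x,\nu}\in\BZ[q^{\pm1}]$ and every $\nu$ dominant. Injectivity of $\varphi$ gives $C_\mu n=\sum_{x,\nu}d_{x,\nu}C_\nu n_x$. Applying $\psi$, we obtain $\psi(n)X^{-\mu}=\varphi(n)X^{-\mu}$. Hence $\psi(n)=\varphi(n)$, and Proposition~\ref{prop:unique} is proved.

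\begin{rem}
The same argument gives identities for the graded characters $\gch V_x^-(\mu)$ of level-zero Demazure modules, the setting of \cite{KNO}. Put $\gch V_x^-(\mu)=0$ for non-dominant $\mu$, and send $[x]X^\nu$ to the function $\mu\mapsto\gch V_x^-(\mu+\nu)$ on $P$. These functions satisfy \eqref{eq:D} by \cite{Kat1}, and (K3) by \cite[Corollary~4 and Appendix~B]{NOS}. So we may let $\psi$ take values in such functions. It follows that \eqref{eq:main} and \eqref{eq:ADE} hold as character identities for every $\mu\in P$.
\end{rem}

\section{Proof of Proposition~\ref{prop:exist}.}\label{sec:exist}

\subsection{The double affine Hecke algebra.}

Let $\Bbbk=\BQ(q,v)$ and $c=v^{-1}-v$. The DAHA $\BH$ is the $\Bbbk$-algebra generated by elements $\sT_i$, $i\in I_\af$, and a copy $\{\sE^\lambda\}_{\lambda\in P}$ of the group $P$. With $\sE^\delta:=q$, the relations are the braid relations of $W_\af$ and
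\begin{equation}\label{eq:DAHA}
\sT_i^2=c\,\sT_i+1,\qquad
\sT_i\sE^\lambda-\sE^{s_i\lambda}\sT_i=c\,\frac{\sE^\lambda-\sE^{s_i\lambda}}{1-\sE^{\alpha_i}}.
\end{equation}
Define $\sT_x$, $x\in W_\af$, by reduced words. There is a homomorphism $\xi\mapsto\sY^\xi$ from $Q^\vee$ to $\BH^\times$ with $\sY^\xi=\sT_{t_\xi}$ for dominant $\xi$; in particular, $\sY^{\theta^\vee}=\sT_0\sT_{s_\theta}$. Put $\sY^{(\xi,n)}:=q^{-n}\sY^\xi$.

We need the duality theorem of Cherednik and Macdonald. We take it from \cite[Corollary~5.12]{Hai}, in the form recorded in \cite[\S2]{OS}, for the lattices $(P,Q^\vee)$ and with all Hecke parameters equal to $v^{-1}$.

\begin{thm}[DAHA duality]\label{thm:dual}
Put $\sS_i=\sT_i$ for $i\in I$, and $\sS_0=(\sE^\vartheta\sT_{s_\vartheta})^{-1}$. There is a copy of $\Pi$ in $\BH^\times$ such that the following hold.
\begin{enumerate}
\item The algebra $\BH$ is generated by the $\sS_j$, the group $\Pi$, and the group $\{\sY^\xi\}$. The defining relations are those of the Hecke algebra of $\hW$, with $\sS_j^2=c\,\sS_j+1$, together with
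\[
\pi\sY^a\pi^{-1}=\sY^{\pi a},\qquad
\sS_j\sY^a-\sY^{\sigma_ja}\sS_j=c\,\frac{\sY^a-\sY^{\sigma_ja}}{1-\sY^{-a_j}}\qquad(a\in Q^\vee\oplus\BZ).
\]
\item For dominant $\lambda$, the element $\sE^{-\lambda}$ is the standard basis element $\sS_{\tau_{-\lambda}}$ of that Hecke algebra.
\end{enumerate}
\end{thm}

Two standard consequences will be used. The first is the alcove walk formula: for any $\Gamma\in\AP(\lambda)$, in the notation \eqref{eq:word},
\begin{equation}\label{eq:walk}
\sE^{-\lambda}=\pi^{-1}\sS_{j_m}^{\sgn(\gamma_m)}\cdots\sS_{j_1}^{\sgn(\gamma_1)}.
\end{equation}
Indeed, the right-hand side depends only on $\lambda$ by \cite{Ram,Gor}. It is multiplicative under concatenation of paths, and it equals $\sE^{-\lambda}$ for dominant $\lambda$ by (2).

The second is the Demazure--Lusztig realization for the presentation (1); see \cite[\S4.3]{Mac}. Let $\Bbbk(\sY)$ be the field generated by the $\sY^\xi$. There is a homomorphism $\BH\to\Bbbk(\sY)\rtimes\hW$ that fixes the $\sY^\xi$ and $\Pi$ and sends
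\begin{equation}\label{eq:DL}
\sS_j\longmapsto\frac{v^{-1}-v\sY^{a_j}}{1-\sY^{a_j}}\,\sigma_j+\frac{c}{1-\sY^{-a_j}}.
\end{equation}

\subsection{A module and a lattice.}

Let $\BF$ be the fraction field of the group algebra $\Bbbk[t_\xi\mid\xi\in Q^\vee]$. For $b=(\xi,n)$, put
\[
z^b:=q^{-n}t_\xi,\qquad y^b:=v^{2\pair{\rho}{\xi}}z^b.
\]
For an affine coroot $b$, put $p(b):=(v^{-1}-vy^b)/(1-y^b)$ and
\[
\omega(b):=\begin{cases}p(b)&\text{if }b\succ0,\\ p(-b)^{-1}&\text{if }b\prec0,\end{cases}
\qquad
\kappa(b):=p(-b)\,\omega(b)=\begin{cases}1-\dfrac{c^2y^b}{(1-y^b)^2}&\text{if }b\succ0,\\[2mm] 1&\text{if }b\prec0.\end{cases}
\]
Let $\CM=\bigoplus_{g\in\hW}\sm_g\BF$, and define $\BF$-linear operators on $\CM$ by
\[
\sY^a\sm_g=\sm_g\,y^{g^{-1}a},\qquad \pi\sm_g=\sm_{\pi g},\qquad \sigma_j\sm_g=\sm_{\sigma_jg}\,\omega(g^{-1}a_j).
\]
We have $\sigma_j^2=1$ because $\omega(b)\omega(-b)=1$. Both sides of a braid relation, applied to $\sm_g$, produce the scalar $\prod_a\omega(g^{-1}a)$, where $a$ runs over the positive system of rank two with the two given simple elements $a_j$. The relations involving $\Pi$ and the $\sY^a$ are clear. Finally, for each $g$, the assignment $\sY^a\mapsto y^{g^{-1}a}$ extends to a field isomorphism $\Bbbk(\sY)\to\BF$.

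Thus $\CM$ is a module over $\Bbbk(\sY)\rtimes\hW$, and hence over $\BH$. By \eqref{eq:DL} and $\sS_j^{-1}=\sS_j-c$,
\begin{equation}\label{eq:S}
\sS_j^\epsilon\,\sm_g=\sm_{\sigma_jg}\,\kappa(b)+\sm_g\,\frac{\epsilon c}{1-y^{-\epsilon b}},\qquad b=g^{-1}a_j,\quad\epsilon=\pm1.
\end{equation}

For $\nu\in P$, let $f\mapsto f^\nu$ be the $\Bbbk$-automorphism of $\BF$ with $t_\xi\mapsto q^{-\pair{\nu}{\xi}}t_\xi$. Put $(\sm_gf)X^\nu:=\sm_{g\tau_\nu}f^\nu$. Together with multiplication by the $t_\xi\in\BF$, this defines a right action of $\FH$ on $\CM$. It commutes with $\BH$, because $(y^b)^\nu=y^{\tau_\nu^{-1}b}$ and translations preserve the relation $b\succ0$.

Let $\CA\subset\BF$ be the discrete valuation ring of elements with no pole at $v=0$. Put
\[
\tm_g:=(-v)^{-\ell(\overline g)}\sm_g,\qquad\CL:=\bigoplus_{g\in\hW}\tm_g\CA.
\]
Then $\CL$ is an $\FH$-submodule of $\CM$. The $\FH$-linear map $\BK\to\CL/v\CL$ with $\bk_w\mapsto\tm_w$ sends $\bk_wX^\nu t_\xi$ to $\tm_{w\tau_\nu}t_\xi$, so it is injective. We regard it as an inclusion, and write $\equiv$ for congruence modulo $v$. From the definition of $\kappa$, we have $\kappa(b)\in\CA$ and
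\begin{equation}\label{eq:kappa}
\kappa(b)\equiv\begin{cases}1-z^b&\text{if the linear part of $b$ is a simple coroot},\\ 1&\text{otherwise}.\end{cases}
\end{equation}

\subsection{Wall-crossing operators.}

For $\gamma\in\Delta$ and $l\in\BZ$, define an $\BF$-linear operator on $\CM$ by
\begin{equation}\label{eq:R}
\sR_{\gamma,l}\,\sm_g:=\sm_g\,\kappa(-b)+\sm_{\hr_{\gamma,l}g}\,\frac{\epsilon c}{1-y^{\epsilon b}},
\qquad b=g^{-1}(\gamma^\vee,-l),\quad\epsilon=\sgn(\gamma).
\end{equation}

\begin{lem}\label{lem:R}
The operator $\sR_{\gamma,l}$ preserves $\CL$. With $u=\overline g$, $\beta=u^{-1}\gamma$, and $b$ as in \eqref{eq:R}, we have
\[
\sR_{\gamma,l}\,\tm_g\equiv\tm_g\,r_0-\sgn(\beta)\,\tm_{\hr_{\gamma,l}g}\,r_1,
\]
where
\[
r_0=\begin{cases}1-z^{|b|}&\text{if $-\beta$ is simple},\\ 1&\text{otherwise},\end{cases}
\qquad
r_1=\begin{cases}1&\text{if $u\to s_\gamma u$ is a Bruhat edge},\\ z^{|b|}&\text{if $u\to s_\gamma u$ is a quantum edge},\\ 0&\text{otherwise}.\end{cases}
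\]
\end{lem}

\begin{proof}
The linear part of $b$ is $\beta^\vee$, so the diagonal coefficient is given by \eqref{eq:kappa}. The integer $d=\ell(s_\gamma u)-\ell(u)$ is odd. Hence the coefficient of $\tm_{\hr_{\gamma,l}g}$ is
\[
-\epsilon\,v^{d-1}\frac{1-v^2}{1-y^{\epsilon b}}.
\]
Suppose $d>0$. By \eqref{eq:sgn}, $\epsilon=\sgn(\beta)$ and $\epsilon b=|b|$. The coefficient therefore lies in $-\sgn(\beta)v^{d-1}(1+v\CA)$.

Suppose $d<0$. Then $\epsilon=-\sgn(\beta)$ and $\epsilon b=-|b|$, and the coefficient lies in
\[
-\sgn(\beta)\,v^{d-1+2\pair{\rho}{|\beta|^\vee}}z^{|b|}(1+v\CA).
\]
By \eqref{eq:ineq}, the exponent of $v$ is nonnegative. It vanishes exactly for a quantum edge.
\end{proof}

For $h\in\hW$, let $\iota_h$ be the $\BF$-linear map $\sm_g\mapsto\sm_{hg}$. Given $\Gamma\in\AP(\lambda)$, write $\sR_t=\sR_{\gamma_t,l_t}$. Applying \eqref{eq:S} to $\sm_{u_{t-1}^{-1}g}$ and using \eqref{eq:word}, we find
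\begin{equation}\label{eq:SR}
\sS_{j_t}^{\sgn(\gamma_t)}=\iota_{u_t}^{-1}\,\sR_t\,\iota_{u_{t-1}}.
\end{equation}
Hence \eqref{eq:walk} becomes
\begin{equation}\label{eq:ER}
\sE^{-\lambda}=\iota_{\tau_{-\lambda}}\,\sR_m\cdots\sR_1\qquad\text{on }\CM.
\end{equation}

\begin{lem}\label{lem:E}
The operator $\sE^{-\lambda}$ preserves $\CL$. For every $\Gamma\in\AP(\lambda)$ and $w\in W$, the vector $\sE^{-\lambda}\tm_w$ is congruent to the right-hand side of \eqref{eq:main}.
\end{lem}

\begin{proof}
Since $\iota_{\tau_{-\lambda}}\tm_g=\tm_{\tau_{-\lambda}g}$, the first claim follows from \eqref{eq:ER} and Lemma~\ref{lem:R}. Expand $\sR_m\cdots\sR_1\tm_w$ by that lemma. The terms are indexed by $\DQW_{\lambda,w}(\Gamma)$, where $\bb$ records the choice of $1$ or $-z^{|b|}$ in $r_0$. The pair $(\bw,\bb)$ contributes to $\sE^{-\lambda}\tm_w$ the term
\[
(-1)^{(\bw,\bb)}\,\tm_{\tau_{-\lambda}g_m}\,z^{b_U},\qquad
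b_U:=\sum_{t\in U}b_t,\quad b_t:=\sgn(\beta_t)\,g_{t-1}^{-1}(\gamma_t^\vee,-l_t).
\]
The element $\tau_{-\lambda}g_m$ has linear part $\ed(\bw)$ and sends $\wt(\bw)$ to $0$. So it equals $\ed(\bw)\tau_{-\wt(\bw)}$. The affine function $b_U$ has linear part $\qwt^\vee(\bw,\bb)$. Therefore
\[
\tm_{\tau_{-\lambda}g_m}\,z^{b_U}\equiv\bk_{\ed(\bw)}X^{-\wt(\bw)}z^{b_U}
=q^{-b_U(\wt(\bw))}\,\bk_{\ed(\bw)}\,t_{\qwt^\vee(\bw,\bb)}X^{-\wt(\bw)}.
\]
It remains to evaluate $b_U$ at $\wt(\bw)$. We have $b_t(g_{t-1}^{-1}\lambda)=\sgn(\beta_t)l_t'$ and $\wt(\bw)=g_{t-1}^{-1}\lambda+\sum_{p\ge t}\wt_p(\bw)$. Hence
\[
b_t(\wt(\bw))=\sgn(\beta_t)\,l_t'+\sum_{p\ge t}\pair{\wt_p(\bw)}{|\beta_t|^\vee}.
\]
Here $\sgn(\beta_t)=-\sgn(\gamma_t)$ for $t\in T^-(\bw)$, and $\sgn(\beta_t)=-1$ for $t\in S(\bw)$. Summing over $t\in U$ gives $b_U(\wt(\bw))=\deg'(\bw,\bb)$.
\end{proof}

By Lemma~\ref{lem:E}, the operator induced by $\sE^\lambda$ on $\CL/v\CL$ preserves $\BK$. We define $F_\lambda$ to be its restriction to $\BK$. This is an $\FH$-linear action of $P$, and $F_{-\lambda}\bk_w$ is as required in Proposition~\ref{prop:exist}.

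By \eqref{eq:length}, all terms of $F_{-\lambda}\bk_w$ lie in $\BK_{>\ell(w)}$, except the term $\bk_wX^{-w^{-1}\lambda}$ of the constant walk with $\bb=0$. Together with \eqref{eq:k}, this proves (F3). We now check (F1) and (F2).

\subsection{Proof of (F1).}

Multiply the second relation in \eqref{eq:DAHA} by $v$, and note that $vc\equiv1$. Then (F1) follows from the next lemma.

\begin{lem}\label{lem:T}
For $i\in I_\af$, the operator $v\sT_i$ preserves $\CL$ and induces $D_i$ on $\BK$. Moreover, for $w\in W$, the vector
\[
\so_w:=v^{-\ell(w)}\,\sT_{w\lng}\sm_{\lng}
\]
lies in $\CL$, and $\so_w\equiv[w]$.
\end{lem}

\begin{proof}
Let $i\in I$, $w\in W$, and $b=w^{-1}a_i$. By \eqref{eq:S},
\[
v\sT_i\tm_w=-\tm_{s_iw}\,v^{1+\ell(s_iw)-\ell(w)}\kappa(b)+\tm_w\,\frac{1-v^2}{1-y^{-b}}.
\]
If $s_iw<w$, then $b\prec0$, and this is $\equiv\bk_w-\bk_{s_iw}$. If $s_iw>w$, it is $\equiv0$. By Lemma~\ref{lem:Dk} and $\FH$-linearity, the first claim holds for $i\in I$.

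We have $\so_{\lng}=(-1)^{\ell(\lng)}\tm_{\lng}\equiv[\lng]$, and $v\sT_i\so_w=\so_{s_iw}$ whenever $s_iw<w$. By descending induction on $\ell(w)$, the vector $\so_w$ lies in $\bigoplus_{u\in W}\tm_u\CA$, and $\so_w\equiv[w]$. The transition matrix from the $\tm_u$ to the $\so_w$ is invertible modulo $v$. Hence the $\so_wX^\nu$ form an $\CA$-basis of $\CL$.

It remains to treat $i=0$. Let $u\in W$ satisfy $u^{-1}\theta\in\Delta^-$, and let $\xi\in Q^\vee$ be sufficiently dominant. Then $(ut_\xi)^{-1}\alpha_0$ is a positive affine root, so
\[
\sT_0\sT_u\sY^\xi=\sT_0\sT_{ut_\xi}=\sT_{s_0ut_\xi}=\sT_{s_\theta u}\sY^{\xi-u^{-1}\theta^\vee}.
\]
Thus $\sT_0\sT_u=\sT_{s_\theta u}\sY^{-u^{-1}\theta^\vee}$. Now let $w\in W$ satisfy $\beta:=w^{-1}\theta\in\Delta^+$, and take $u=w\lng$. By Lemma~\ref{lem:theta},
\[
v\sT_0\so_w=\so_{s_\theta w}\,v^{1+\ell(s_\theta w)-\ell(w)-2\pair{\rho}{\beta^\vee}}t_{-\beta^\vee}=\so_{s_\theta w}\,t_{-\beta^\vee}.
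\]
The relation $(v\sT_0)^2=(1-v^2)v\sT_0+v^2$ then gives
\[
v\sT_0\so_{s_\theta w}=(1-v^2)\,\so_{s_\theta w}+v^2\,\so_w\,t_{\beta^\vee}.
\]
These two formulas cover all elements of $W$. They show that $v\sT_0$ preserves $\CL$, and modulo $v$ they agree with \eqref{eq:D}, since $s_0w=s_\theta wt_{-\beta^\vee}$.
\end{proof}

\subsection{Proof of (F2).}

Fix $i\in I$. Let $J=I\setminus\{i\}$, let $w_J$ be the longest element of $W_J=\langle s_j\mid j\in J\rangle$, and put $x=w_J\lng$. Consider the alcove $A'=xA_\circ+\vpi_i$. Let $\gamma\in\Delta^+$ and $n=\pair{\vpi_i}{\gamma^\vee}$. The root $x^{-1}\gamma$ is positive exactly when $n=0$. So, on $A'$, the function $\pair{\cdot}{\gamma^\vee}$ takes values in $(0,1)$ if $n=0$, and in $(n-1,n)$ if $n\ge1$.

Let $\Gamma\in\AP(\vpi_i)$ consist of a reduced path from $A_\circ$ to $A'$, of length $r$, followed by a reduced path from $A'$ to $A_\circ+\vpi_i$. By the above, all $\gamma_t$ are positive, and $\pair{\vpi_i}{\gamma_t^\vee}\ge2$ for $t\le r$. We claim that
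\begin{equation}\label{eq:fix}
\sR_t\,\tm_{w_J}\equiv\tm_{w_J}\qquad\text{for }t\le r.
\end{equation}
Indeed, $w_J^{-1}\gamma_t$ is positive. By Lemma~\ref{lem:R}, we need only exclude a Bruhat edge $w_J\to s_{\gamma_t}w_J$. If there were one, a reduced word for $w_J$ would arise by deleting one letter from a reduced word for $s_{\gamma_t}w_J$. Since $s_{\gamma_t}w_J\notin W_J$, that letter would be $s_i$. Then $\gamma_t\in W_J\alpha_i$, and so $\pair{\vpi_i}{\gamma_t^\vee}=1$, a contradiction.

In the notation \eqref{eq:word}, we have $u_r\pi=\tau_{\vpi_i}x$. Hence $\sigma_{j_m}\cdots\sigma_{j_{r+1}}$ is a reduced expression for $\pi x\pi^{-1}$, and $\pi^{-1}\sS_{j_m}\cdots\sS_{j_{r+1}}=\sT_x\pi^{-1}$. By \eqref{eq:SR},
\[
\iota_{\tau_{-\vpi_i}}\sR_m\cdots\sR_{r+1}
=\pi^{-1}\sS_{j_m}\cdots\sS_{j_{r+1}}\,\iota_{u_r}^{-1}
=\sT_x\,\iota_{x^{-1}\tau_{-\vpi_i}}.
\]
The left-hand side preserves $\CL$, and $x^{-1}\tau_{-\vpi_i}w_J=\lng\tau_{-\vpi_i}$. So \eqref{eq:ER} and \eqref{eq:fix} give
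\[
\sE^{-\vpi_i}\bigl(v^{-\ell(w_J)}\sm_{w_J}\bigr)\equiv v^{-\ell(w_J)}\,\sT_x\sm_{\lng}X^{-\vpi_i}=\so_{w_J}X^{-\vpi_i}.
\]
By Lemma~\ref{lem:T}, this says
\begin{equation}\label{eq:wJ}
F_{-\vpi_i}\bigl((-1)^{\ell(w_J)}\bk_{w_J}\bigr)=[w_J]X^{-\vpi_i}.
\end{equation}

We apply $D_{w_J}$, which commutes with $F_{-\vpi_i}$ by (F1) and sends $[w_J]$ to $[e]$. By \eqref{eq:k}, we have $[e]-[s_i]=\sum_{u\in W_J}(-1)^{\ell(u)}\bk_u$. The operator $D_{w_J}$ fixes $[e]-[s_i]$. By Lemma~\ref{lem:Dk}, it kills $\bk_u$ for $u\in W_J\setminus\{w_J\}$. Hence it sends $(-1)^{\ell(w_J)}\bk_{w_J}$ to $[e]-[s_i]$, and \eqref{eq:wJ} yields (F2).

This proves Proposition~\ref{prop:exist}, and with it Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:ADE}.}\label{sec:ADE}

In this section $G$ is simply-laced. Thus $\vartheta=\theta$, and we regard $Q^\vee$ as a sublattice of $P$. The assignments
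\[
q\mapsto q^{-1},\qquad X^\nu\mapsto X^{-\nu},\qquad t_\xi\mapsto q^{\pair{\xi}{\xi}/2}\,t_\xi X^\xi
\]
respect the relations of $\FH$, and define an involutive ring automorphism $h\mapsto h^\dagger$. Define $\Theta:\BK\to\BK$ by
\[
\Theta([w]h):=\bk_w\,h^\dagger\qquad(w\in W,\ h\in\FH).
\]
By \eqref{eq:k}, $\Theta$ is an involution. By Corollary~\ref{cor:finite}, the formula $F'_\lambda:=\Theta\,\be^{-\lambda}\,\Theta$ defines an $\FH$-linear action of $P$ on $\BK$. Applying $\Theta$ to \eqref{eq:main}, we see that $F'_\lambda[w]$ is the right-hand side of \eqref{eq:ADE}. By Proposition~\ref{prop:unique}, it suffices to show that $F'$ is admissible.

\begin{lem}\label{lem:Theta}
On $\BK$, we have $\Theta D_i\Theta=1-D_i$ for $i\in I$, and $\Theta D_0\Theta=-D_0\,\be^{\alpha_0}$.
\end{lem}

\begin{proof}
All these operators are $\FH$-linear, so we may evaluate them on the $\bk_w$. For $i\in I$, the claim is Lemma~\ref{lem:Dk}.

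By Section~\ref{sec:exist} and Proposition~\ref{prop:unique}, the operator $-D_0\be^{\alpha_0}$ is induced by $-v\sT_0\sE^{\alpha_0}$. Since $\vartheta=\theta$, we have
\[
\sT_0\sE^{\alpha_0}=q\,\sT_0\sE^{-\theta}=q\,\sT_0\sT_{s_\theta}\sS_0=\sY^{-a_0}\sS_0.
\]
Let $w\in W$, $\beta=w^{-1}\theta$, and $b=w^{-1}a_0=(-\beta^\vee,1)$. Note that $\sigma_0w=s_\theta w\,\tau_{-\beta}$. By \eqref{eq:S} and Lemma~\ref{lem:theta},
\begin{align*}
-v\,\sY^{-a_0}\sS_0\,\tm_w
&=\tm_{\sigma_0w}\,v^{1+\ell(s_\theta w)-\ell(w)}\kappa(b)\,y^b+\tm_w\,\frac{1-v^2}{1-y^b}\\
&=\tm_{\sigma_0w}\,v^{1-\sgn(\beta)}\kappa(b)\,q^{-1}t_{-\beta^\vee}+\tm_w\,\frac{1-v^2}{1-y^b}.
\end{align*}
If $\beta\in\Delta^-$, then $b\succ0$, and this is congruent to $\bk_w=\Theta D_0[w]$. If $\beta\in\Delta^+$, then $b\prec0$, and it is congruent to
\[
q^{-1}\bk_{s_\theta w}X^{-\beta}t_{-\beta^\vee}=q\,\bk_{s_\theta w}\,t_{-\beta^\vee}X^{-\beta}
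=\Theta\bigl([s_\theta w]t_{-\beta^\vee}\bigr)=\Theta D_0[w].
\]
In both cases we obtain $\Theta D_0\Theta\,\bk_w$.
\end{proof}

We now verify the three conditions for $F'$. Conjugation by $\Theta$ turns (F1) into the statement that $D_i':=\Theta D_i\Theta$ satisfies
\[
D_i'\,f-(s_if)\,D_i'=\frac{f-s_if}{1-\be^{-\alpha_i}}\qquad(f\in\Lambda).
\]
This follows from Lemma~\ref{lem:Theta} and \eqref{eq:Leib}, because
\[
1-\frac{1}{1-\be^{\alpha_i}}=\frac{-\be^{\alpha_i}}{1-\be^{\alpha_i}}=\frac{1}{1-\be^{-\alpha_i}}.
\]

For (F2), take a reduced $\Gamma\in\AP(\vpi_i)$. All its roots $\gamma_t$ are positive, and $\gamma\in\Delta^+$ occurs $\pair{\vpi_i}{\gamma^\vee}$ times. So $\alpha_i$ is the only simple root that occurs, and it occurs once. The root $\gamma_m$ points into $A_\circ+\vpi_i$ through a wall, so it is simple or equal to $-\theta$. Hence $\gamma_m=\alpha_i$ and $l_m=1$. The only edges of $\QBG(W)$ leaving $e$ are the edges $e\to s_j$. Therefore the only quantum walks from $e$ are $(e,\dots,e)$ and $(e,\dots,e,s_i)$. Both have $S(\bw)=T^-(\bw)=\emptyset$ and $\wt(\bw)=\vpi_i$. Thus $F'_{\vpi_i}[e]=([e]-[s_i])X^{\vpi_i}$, which is equivalent to (F2).

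Finally, (F3) follows from \eqref{eq:length}. Hence $F'$ is admissible, and Theorem~\ref{thm:ADE} is proved. We have also shown that $\Theta\,\be^{-\lambda}\,\Theta=\be^\lambda$ on $\BK$.

\section{Proof of Theorem~\ref{thm:QK}.}\label{sec:QK}

Let $G$ again be arbitrary. For $i\in I$ and $f\in\BZ[P]$, (K2) gives
\[
D_i(f\cdot[e])=\frac{f-\be^{\alpha_i}s_if}{1-\be^{\alpha_i}}\cdot[e].
\]
By the Demazure character formula, $D_{\lng}(\be^{-\lambda}\cdot[e])=\chi_{-\lng\lambda}\cdot[e]$ for dominant $\lambda$. On the other hand, we can write $[e]=\sum_{u\in W}(-1)^{\ell(u)}\bk_u$ and expand $\be^{-\lambda}\cdot[e]$ by \eqref{eq:main}. By Lemma~\ref{lem:Dk}, the operator $D_{\lng}$ kills $\bk_u$ for $u\ne\lng$. It sends $\bk_{\lng}$ to $(-1)^{\ell(\lng)}[e]$. This proves (1).

For (2), let $\mathcal D$ be the ring generated by $\BZ[P]$ and the $D_i$, $i\in I$, subject to idempotence, the braid relations, and \eqref{eq:Leib}. Since $G$ is simply-connected, $\BZ[P]$ is free of finite rank over $\BZ[P]^W$, and the Demazure operators identify $\mathcal D$ with $\mathrm{End}_{\BZ[P]^W}(\BZ[P])$; see \cite{HLS}. Under this identification, $D_{\lng}$ is a projection onto $\BZ[P]^W$. By Morita equivalence, for every $\mathcal D$-module $V$ the multiplication map $\BZ[P]\otimes_{\BZ[P]^W}D_{\lng}V\to V$ is bijective.

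By Corollary~\ref{cor:finite}, we may take $V=\BK^+$. Since $D_{\lng}[w]=[e]$ for all $w\in W$, we get
\begin{equation}\label{eq:Morita}
\BK^+\cong\BZ[P]\otimes_{\BZ[P]^W}[e]\FH^+.
\end{equation}
The ring $\BZ[P]^W$ is generated by the $\chi_{-\lng\vpi_i}$, and $\FH^+/(q-1)=\BZ[Q_i,L_i^{\pm1}\mid i\in I]$. By \eqref{eq:Morita} and (1), the class $[e]$ therefore generates $\BK^+/(q-1)\BK^+$ over $\BZ[P][Q_i,L_i^{\pm1}\mid i\in I]$. Its annihilator is generated by the elements $\overline{\bH}_{\vpi_i}-\chi_{-\lng\vpi_i}$.

Corollary~\ref{cor:finite} also gives $K'\subset\BK^+$. Since $K'$ is stable under the $X^{-\vpi_i}$, it follows that $\BK^+=\bigcup_{n\ge0}K'X^{n\rho}$. In other words, $\BK^+$ is the direct limit of $K'\xrightarrow{X^{-\rho}}K'\xrightarrow{X^{-\rho}}\cdots$. Reduction modulo $q-1$ commutes with direct limits. Hence $\BK^+/(q-1)\BK^+$ is the localization of $K'/(q-1)K'$ at the operators $X^{-\vpi_i}$.

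By \eqref{eq:Kato}, this localization is $QK_H(G/B)[L_i^{-1}\mid i\in I]$. The class $[e]$ corresponds to $1$, and the scalar $\chi_{-\lng\vpi_i}$ corresponds to $\chi_{\vpi_i}$. This proves (2).

\appendix

\section{An example.}\label{sec:example}

Let $G$ be of type $C_2$, with $\alpha_1=\ve_1-\ve_2$, $\alpha_2=2\ve_2$, and $\vpi_1=\ve_1$. The other positive roots are $\theta=2\ve_1$ and $\vartheta=\ve_1+\ve_2$. We have $\theta^\vee=\alpha_1^\vee+\alpha_2^\vee$ and $s_\vartheta=s_2s_1s_2$.

Take $\lambda=-\vpi_1$, $\Gamma=(-\alpha_1,-\theta,-\vartheta)$, and $w=\lng$, so that $\bk_w=[\lng]$. All the $l_t$ vanish. Hence $\wt(\bw)=\ed(\bw)^{-1}\lambda$, and the proof of Lemma~\ref{lem:E} gives $\deg'=\pair{\wt}{\qwt^\vee}$. There are seven decorated quantum walks:
\[
\begin{array}{l|c|c|c|c}
\bw&\bb&(-1)^{(\bw,\bb)}&\qwt^\vee&-\wt\\ \hline
(\lng,\lng,\lng,\lng)&\emptyset&+&0&-\ve_1\\
(\lng,s_\vartheta,s_\vartheta,s_\vartheta)&\emptyset&-&\alpha_1^\vee&-\ve_2\\
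(\lng,\lng,s_2,s_2)&3\mapsto0&-&\theta^\vee&\ve_1\\
(\lng,\lng,s_2,s_2)&3\mapsto1&+&\theta^\vee+\alpha_1^\vee&\ve_1\\
(\lng,s_\vartheta,s_2s_1,s_2)&\emptyset&-&\theta^\vee+\alpha_1^\vee&\ve_1\\
(\lng,s_\vartheta,s_2s_1,s_2s_1)&\emptyset&+&\theta^\vee&\ve_2\\
(\lng,\lng,s_2,s_2s_1)&\emptyset&-&\theta^\vee&\ve_2
\end{array}
\]
The last four terms cancel in pairs, and Theorem~\ref{thm:main} gives
\[
\be^{\vpi_1}\cdot[\lng]=[\lng]X^{-\ve_1}-q\,\bk_{s_\vartheta}\,t_{\alpha_1^\vee}X^{-\ve_2}-q\,\bk_{s_2}\,t_{\theta^\vee}X^{\ve_1}.
\]
In particular, $[s_2s_1]t_{\theta^\vee}X^{\ve_1}$ occurs with coefficient $-q$.

Now consider the path $(\vartheta,\theta,\alpha_1)\in\AP(\vpi_1)$. Every quantum walk along it from $\lng$ ends at $\lng$, $s_\vartheta$, $s_2$, or $s_1s_2$. None ends at $s_2s_1$. By (K1), no formula of the shape \eqref{eq:ADE} can hold in type $C_2$, whatever signs, degrees, and weights are assigned to the walks.

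\end{document}
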